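\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\ddd}{\mathbb{D}}
\newcommand{\cd}{\overline{\mathbb{D}}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\sd}{\mathcal{S}(\ddd)}
\newcommand{\an}{\mathfrak{A}}
\newcommand{\sao}{\mathcal{S}_\mathfrak{A}(\Omega)}
\newcommand{\ooo}{\mathcal{O}}

\newenvironment{pf}[1][Proof]{\noindent{\em #1}.\ \ }{\hspace*{\fill}\rule{.5ex}{1.4ex}\par\medskip}

\title{A short proof of the structure theorem\\ for P\'olya-Schur problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Gibson and Lamoureux describes the linear operators that send each polynomial without zeros in the unit disk either to $0$ or to an analytic function without zeros in a given subdomain. Such an operator has rank at most one or is a product-composition operator. The original proof compares the Hadamard factorizations of two generating functions. We give a self-contained proof of about one page, in which the work is done by one perturbation and one application of Cauchy's estimate to a rational function. The subdomain may be replaced by any set having an accumulation point in the disk, and this condition is sharp.
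\end{abstract}

\section{Introduction\label{sec-introduction}}

A polynomial or analytic function is called $\Omega$-stable if it vanishes at no point of the set $\Omega\subset\complex$. Write $\sss(\Omega)$ for the class consisting of $0$ and the $\Omega$-stable polynomials. The P\'olya-Schur problem, which has its origin in \cite{PoSc}, asks which linear operators on $\complex[z]$ map $\sss(\Omega)$ into itself. Borcea and Br\"and\'en answered it for circular domains and their boundaries \cite{BoBr}. An analytic counterpart, concerning outer functions in Hardy space, arose in geophysical signal processing \cite{GiLaMa}.

Gibson and Lamoureux \cite{GiLa} joined the two settings by means of a single theorem. In their notation, $\an(\ddd)$ is the space of functions analytic in the open unit disk $\ddd$, and for $\Omega\subset\ddd$ the class $\sao$ consists of $0$ and the $\Omega$-stable members of $\an(\ddd)$. A pair $\psi,\varphi\in\an(\ddd)$ determines the product-composition operator
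\[
M_\psi C_\varphi\,p=\psi\cdot(p\circ\varphi),\qquad p\in\complex[z].
\]

\begin{thm}[Structure Theorem]\label{thm-Structure}
Let $\Omega\subset\ddd$ have an accumulation point in $\ddd$, and let $A:\complex[z]\rightarrow\an(\ddd)$ be linear. Then $A(\sd)\subset\sao$ if and only if one of the following holds:
\begin{enumerate}
\item $Ap=\nu(p)\psi$ for all $p\in\complex[z]$, where $\nu$ is a linear functional and $\psi\in\sao$;
\item $A=M_\psi C_\varphi$, where $\psi\in\sao$, and $\varphi\in\an(\ddd)$ is non-constant with $\varphi(\Omega)\subset\ddd$.
\end{enumerate}
\end{thm}

The case where $\Omega$ is non-empty, open and connected is \cite[Thm~1]{GiLa}. The proof given there bounds the moments $A(z^n)$, assembles them into two entire functions, controls the zeros of these by Hurwitz's theorem and the argument principle, factors them by Hadamard's theorem, and compares the two resulting expansions. The object of the present paper is to give a proof that needs none of these steps.

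The closest other work concerns the theorem of Gleason, Kahane and \.Zelazko \cite{Gl,KaZe}, according to which a unital linear functional on a commutative complex Banach algebra is multiplicative if it annihilates no invertible element (see \cite{Ba} for a recent exposition). Mashreghi and Ransford \cite{MaRa} extended that theorem to modules, and applied it to the functionals $f\mapsto(Af)(\zeta)$ to characterize product-composition operators. Roitman and Sternfeld \cite{RoSt} gave an elementary proof of it, by studying the roots of $\lambda\mapsto L((\lambda-a)^n)$ as $n\rightarrow\infty$, where $L$ is the functional. Jaikishan, Lata and Singh \cite[Thm~A]{JaLaSi} developed the latter method to characterize the point evaluations on $\complex[z]$. The operator theorems in \cite{MaRa,JaLaSi} assume that the images of the test functions vanish nowhere, whereas Theorem~\ref{thm-Structure} allows a stable polynomial to be sent to $0$.

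Our proof has two steps. The first rules out this possibility when $A$ has rank at least two and the polynomial has no zeros in $\cd$. It is a one-point version of a perturbation argument of Borcea and Br\"and\'en \cite{BoBr}; see also \cite[\S2]{BrCh}. The second step is a statement of Gleason-Kahane-\.Zelazko type, which could be deduced from \cite[Thm~A]{JaLaSi} but which we prove by a shorter argument: the rational function
\[
w\longmapsto\frac{L\bigl(q(z)(1+wz)^n\bigr)}{L\bigl((1+wz)^n\bigr)}
\]
is bounded on $\ddd$ independently of $n$, while its derivative at $0$ is proportional to $n$. The idea of testing on high powers comes from \cite{RoSt}. Quotients of the form $L(qf)/L(f)$ occur in \cite{MaRa}, where the Gleason-Kahane-\.Zelazko theorem is applied to them for fixed $f$. Here we vary $f$ instead, and that theorem is not needed.

In \S\ref{sec-applications} we recover two applications from \cite{GiLa}. Theorem~\ref{thm-Structure} is proved in \S\ref{sec-proof}, which can be read at once, since it uses neither \S\ref{sec-applications} nor any of the works cited. The proof is compared with the alternatives in \S\ref{sec-conclusions}.

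\section{Applications of the structure theorem\label{sec-applications}}

\subsection{P\'olya-Schur problems for bounded sets}

When $\Omega_2$ has an interior point, the following result is \cite[Thm~2]{GiLa}.

\begin{thm}\label{thm-General}
Let $\Omega_1\subset\complex$ be bounded, let $\Omega_2\subset\complex$ have an accumulation point in $\complex$, and let $A:\complex[z]\rightarrow\complex[z]$ be linear. Then $A(\sss(\Omega_1))\subset\sss(\Omega_2)$ if and only if one of the following holds:
\begin{enumerate}
\item $Ap=\nu(p)\psi$ for all $p\in\complex[z]$, where $\nu$ is a linear functional and $\psi\in\sss(\Omega_2)$;
\item $A=M_\psi C_\varphi$, where $\psi\in\sss(\Omega_2)$, and $\varphi$ is a non-constant polynomial with $\varphi(\Omega_2)\subset\Omega_1$.
\end{enumerate}
\end{thm}

\begin{pf}
Sufficiency is clear, as is the case $A=0$. For necessity, dilate the variables in the domain and the range separately, so that $\Omega_1\subset\ddd$ and $\Omega=\Omega_2\cap\ddd$ has an accumulation point in $\ddd$. If $A$ has rank one, its range is spanned by the image of one of the $\Omega_1$-stable polynomials $1+z^k$, $k\geq0$, which gives item~1.

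If the rank is larger, then since $\sd\subset\sss(\Omega_1)$, Theorem~\ref{thm-Structure} gives $A=M_\psi C_\varphi$. Here $\psi=A1$ is a non-zero member of $\sss(\Omega_2)$, and $\varphi=(Az)/\psi$ is rational and non-constant. As $\psi\varphi^k$ is a polynomial for every $k$, the function $\varphi$ has no pole in $\complex$, and so is a polynomial. For $\zeta\in\Omega_2$, the image of $z-\varphi(\zeta)$ vanishes at $\zeta$ but not identically, whence $\varphi(\zeta)\in\Omega_1$.
\end{pf}

\subsection{Operators preserving outer functions}

Let $\ooo$ be the set of outer functions in the Hardy space $H^2=H^2(\ddd)$. Recall that outer functions are $\ddd$-stable, and that $\ddd$-stable polynomials are outer. In \cite{GiLa}, the rank one case of the next theorem calls for a second use of Hadamard's theorem. Proposition~\ref{prop-functional} of \S\ref{sec-proof} treats all ranks together, by the pointwise method of \cite{MaRa}.

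\begin{thm}[{See \cite[Thm~3]{GiLa}}]\label{thm-Outer}
If $A:H^2\rightarrow H^2$ is bounded and linear and $A(\ooo)\subset\ooo$, then $A=M_\psi C_\varphi$ for some $\psi\in\ooo$ and some analytic $\varphi:\ddd\rightarrow\ddd$.
\end{thm}

\begin{pf}
Put $\psi=A1\in\ooo$ and $\varphi=(Az)/\psi\in\an(\ddd)$, and fix $\zeta\in\ddd$. The functional $L(f)=(Af)(\zeta)$ annihilates no $\ddd$-stable polynomial. By Proposition~\ref{prop-functional}, $L(zq)=\varphi(\zeta)L(q)$ for all $q\in\complex[z]$, and hence
\[
(Af)(\zeta)=\psi(\zeta)f(\varphi(\zeta))
\]
for every polynomial $f$. In particular $L$ annihilates $z-\varphi(\zeta)$, so $\varphi(\zeta)\in\ddd$. Both sides of the displayed identity are therefore continuous in $f\in H^2$, and it extends to $H^2$ by density.
\end{pf}

\section{Proof of the structure theorem\label{sec-proof}}

We use two facts from complex analysis. One is the identity theorem. The other is Cauchy's estimate: if $R$ is analytic in $\ddd$ and $|R|\leq M$ there, then $|R'(0)|\leq M$.

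\begin{prop}\label{prop-perturbation}
Let $A:\complex[z]\rightarrow\an(\ddd)$ be a linear map of rank at least two with $A(\sd)\subset\sao$, and let $\zeta\in\Omega$. Then the functional $L(p)=(Ap)(\zeta)$ annihilates no $\cd$-stable polynomial.
\end{prop}

\begin{pf}
Suppose that $p$ is $\cd$-stable and $L(p)=0$, and let $q\in\ker L$. For all sufficiently small $t\geq0$ the polynomial $p+tq$ is $\ddd$-stable. Its image $Ap+tAq$ then belongs to $\sao$ and vanishes at $\zeta$, so it is identically zero. Hence $Aq=0$. Thus $\ker L\subset\ker A$, and $A$ has rank at most one, a contradiction.
\end{pf}

\begin{prop}\label{prop-functional}
If a linear functional $L:\complex[z]\rightarrow\complex$ annihilates no $\cd$-stable polynomial, then $L(1)L(zq)=L(z)L(q)$ for every $q\in\complex[z]$.
\end{prop}

\begin{pf}
Fix $q$ and $n\geq1$. For $w\in\ddd$ the polynomial $f_w(z)=(1+wz)^n$ is $\cd$-stable, so
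\[
R(w)=\frac{L(qf_w)}{L(f_w)}=\frac{L(q)+nL(zq)\,w+\cdots}{L(1)+nL(z)\,w+\cdots}
\]
is a quotient of polynomials in $w$ whose denominator has no zeros in $\ddd$. By the definition of $R(w)$, the functional $L$ annihilates the polynomial $(q-R(w))f_w$, which must therefore vanish at some point of $\cd$. Since $f_w$ does not, $R(w)\in q(\cd)$ for every $w\in\ddd$. Cauchy's estimate now gives
\[
n\,\frac{|L(1)L(zq)-L(z)L(q)|}{|L(1)|^2}=|R'(0)|\leq\max_{\cd}|q|.
\]
As $n$ is arbitrary, the numerator on the left is zero.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm-Structure}]
An operator as in item~1 takes all its values in $\sao$. In item~2, if $p$ is $\ddd$-stable then $p\circ\varphi$ is $\Omega$-stable, so $Ap\in\sao$. This proves sufficiency.

Conversely, let $A(\sd)\subset\sao$. The $\ddd$-stable polynomials $1+z^k$, $k\geq0$, span $\complex[z]$. So if $A$ has rank at most one, its range is spanned by the image $\psi\in\sao$ of one of them, and item~1 holds.

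Suppose that $A$ has rank at least two. By Proposition~\ref{prop-perturbation}, $\psi=A1$ has no zeros in $\Omega$. In particular $\psi\not\equiv0$, so $\varphi=(Az)/\psi$ is meromorphic in $\ddd$. For each $q\in\complex[z]$, the two propositions show that
\[
\psi\cdot A(zq)=(Az)\cdot(Aq)
\]
at every point of $\Omega$, and hence throughout $\ddd$ by the identity theorem. That is, $A(zq)=\varphi\cdot Aq$, and by induction
\[
A(z^k)=\psi\varphi^k\qquad(k\geq0).
\]
A pole of $\varphi$ would be a pole of the analytic function $A(z^k)$ as soon as $k$ exceeded the order of vanishing of $\psi$ at that point. Therefore $\varphi\in\an(\ddd)$ and $A=M_\psi C_\varphi$. Since the rank exceeds one, $\varphi$ is non-constant. Finally, for $\zeta\in\Omega$ the function
\[
A\bigl(z-\varphi(\zeta)\bigr)=\psi\cdot\bigl(\varphi-\varphi(\zeta)\bigr)
\]
vanishes at $\zeta$ but not identically. So $z-\varphi(\zeta)$ is not $\ddd$-stable, which means that $\varphi(\zeta)\in\ddd$. Thus item~2 holds.
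\end{pf}

\section{Conclusions\label{sec-conclusions}}

The argument of \S\ref{sec-proof} applies $A$ only to polynomials, and its two propositions concern a single point of $\Omega$. Unlike the proof in \cite{GiLa}, it therefore involves no infinite series or products, and it does not have to follow the zeros of an entire function as a parameter moves through $\Omega$.

Another proof could be assembled from the literature by following Proposition~\ref{prop-perturbation} with the method of \cite{RoSt} or \cite{JaLaSi}. One would factor $L((\lambda-a)^n)$, express moments of $L$ as symmetric functions of the roots, and estimate these. One would then either pass from squares to products, as in \cite{RoSt}, or handle each higher moment by a multinomial count, as in \cite{JaLaSi}. Proposition~\ref{prop-functional} replaces all of this by one derivative, which yields the recursion $A(zq)=\varphi\cdot Aq$ directly. The saving is possible because we may test $L$ on the products $(q-c)(1+wz)^n$. The theorem of \cite{JaLaSi} has a weaker hypothesis, involving only powers of linear polynomials, but that refinement is not needed for the structure theorem.

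Lastly, the accumulation point in Theorem~\ref{thm-Structure} cannot be dispensed with. If $\Omega\subset\ddd$ has no accumulation point in $\ddd$, the Weierstrass theorem on prescribed zeros provides a non-constant $h\in\an(\ddd)$ that vanishes on $\Omega$. Set $Ap=p(0)+p'(0)h$. Then $Ap=p(0)$ on $\Omega$, so $A(\sd)\subset\sao$. But $A1=1$, $Az=h$ and $A(z^2)=0$, so $A$ has rank two and is not a product-composition operator.

\end{document}
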